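# A Minimax Principle for Universal Quantum Encoding: Beyond Tight Frames

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which encoding of $N$ classical inputs into a $d$-dimensional quantum system gives the best guarantee on *every* inference task. The figure of merit is the fraction of the Bayes accuracy that the encoding retains on its worst task with $m$ output labels. Tight frames, which are known to maximize quantum leakage, are proved to be exactly the optimal encodings when $m\ge N$. With fewer labels, a tight frame can be no better than blind guessing. Using the solution of the Kadison–Singer problem, we prove that no encoding retains more than $(1/\sqrt m+\sqrt{d/N})^2$. This bound is asymptotically attained, including its excess over blind guessing, when $m\to\infty$ and $N\log^2N=o(md^2)$. The attaining encodings also have maximal leakage, and they improve on phase encoding by a factor of up to four, which is best possible. Blind guessing can be beaten if and only if $N\le(m-1)d^2$, compared with $N\le(m-1)d$ for classical encodings. For least-squares inference, an exact bound is proved and is attained only by equiangular tight frames.

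## I. Introduction

Classical data are often stored in a quantum system before it is known which question will be asked about them. A feature map is reused across classification problems, and a random access code is prepared before the receiver chooses a bit [1]. In such settings, one encoding must serve many tasks.

Prior work has mostly optimized the encoding for a single task. A uniformly distributed input can be identified with probability at most $d/N$ [2], and tight frames are optimal for retrieval [3]. If the encoding may be tailored to the task, a classical $d$-level system is as good as a quantum one [4]. Farokhi and Xiao [5] proposed maximal quantum leakage [6] as a task-independent criterion. They proved that leakage bounds the accuracy of every task, that the bound is attained by some task, and that tight frames such as phase encoding maximize it. They also singled out equiangular tight frames (ETFs) for their symmetry. Subsequent work treats channels and multiple copies [7] and perturbed encodings [8]. However, leakage describes the task on which an encoding does best, and it leaves open how the encoding performs on the others.

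In this paper, we optimize the worst task. Let $\eta_m^*(N,d)$ be the largest fraction of the Bayes accuracy that one encoding can guarantee on all tasks with $m$ labels. Blind guessing guarantees $1/m$. For $N\ge d$, write

$$
\sqrt{\eta_m^*(N,d)}=\frac1{\sqrt m}+\kappa_m^*\sqrt{\frac dN}. \tag{1}
$$

We prove the following, where $c>0$ is an absolute constant and $m\le N$ in the last two items.

- $\kappa_m^*\le1$ for all parameters.
- $\kappa_m^*=0$ if and only if $N>(m-1)d^2$.
- $\kappa_m^*\ge c$ whenever $N\log^2N\le c\,md^2$.
- $\kappa_m^*\to1$ whenever $m\to\infty$ and $N\log^2N=o(md^2)$.

The optimality of tight frames in [5] reappears as the endpoint $m\ge N$, where we also prove that no other encoding is optimal. Away from this endpoint, the results improve on [5]. For $N=d^2$ and $m=d$, phase encoding guarantees exactly $1/d$, whereas our encoding has the same leakage and guarantees $(4-o(1))/d$.

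Several ingredients have precedents. For $m=2$, the contrast between $d^2$ and $d$ is the dimension count known from unbounded-error communication [9]. Tverberg partitions have been related to multi-class separability in [10], and the Marchenko–Pastur law was applied to discriminating random states in [11]. To our knowledge, the minimax law (1), with guarantees that hold simultaneously for all labellings and priors, is new.

Section II collects notation and the cited results. Section III defines the minimax problem and proves the converse bounds. Section IV constructs the optimal encodings. Section V treats ETFs, Section VI compares popular encodings, and Section VII concludes.

## II. Preliminaries

*Notation.* The input alphabet $\mathcal X$ has $N$ elements. Throughout, $N\ge d\ge2$, $m\ge2$, and $[m]=\{1,\dots,m\}$. We write $\log$ for the binary logarithm, $\|\cdot\|$ for the Euclidean or operator norm, and $\tau(A)=\operatorname{tr}(A)/d$. The letter $C$ denotes absolute constants that may change between lines.

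*Encodings and leakage.* An encoding $\mathcal R=\{\rho^x\}_{x\in\mathcal X}$ is a family of density operators on $\mathbb C^d$. A positive operator-valued measure (POVM) is a finite family of positive semi-definite operators that sum to $I$. The maximal quantum leakage $\mathcal Q$ satisfies [5, 7]

$$
2^{\mathcal Q(\mathcal R)}=\max_{\text{POVM }\{M_x\}}\sum_x\operatorname{tr}(M_x\rho^x)\le d. \tag{2}
$$

*Frames.* A tight frame is a pure-state encoding with $\sum_x\rho^x=(N/d)I$. Tight frames exist for all $N\ge d$ and have $\mathcal Q=\log d$ [5]. An ETF is a tight frame for which $\operatorname{tr}(\rho^x\rho^{x'})$ is the same for all $x\ne x'$. This common value is $(N-d)/[d(N-1)]$.

*Partition theorems.* We use two published results.

**(KS)** Let $X_1,\dots,X_N$ be independent positive semi-definite random matrices taking finitely many values, with $\sum_i\mathbb EX_i\le I$ and $\mathbb E\operatorname{tr}X_i\le\delta$. Then $\|\sum_iX_i\|\le(1+\sqrt\delta)^2$ with positive probability.

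The rank-one case is the theorem of Marcus, Spielman, and Srivastava that resolved the Kadison–Singer problem [12]. The extension to arbitrary rank was announced by Cohen and proved by Brändén and by Bownik; see [13, Theorem 6.1] and [14, Theorem 1.1].

**(Tv)** Any family of at least $(m-1)(D+1)+1$ points in $\mathbb R^D$ can be split into $m$ parts whose convex hulls have a common point [15].

*Gaussian vectors.* A Gaussian vector $g\in\mathbb C^d$ has independent circularly symmetric complex normal entries of variance $1/d$. For independent Gaussian vectors, set

$$
S_n=\sum_{i=1}^ng_ig_i^\dagger,\qquad \Gamma_n=\bigl(1+\sqrt{d/n}\bigr)^2-1 .
$$

The following facts are standard [16, Chapters 5 and 6], [17].

**(G1)** An $L$-Lipschitz function of independent Gaussian vectors has variance at most $L^2/(2d)$. Each one-sided deviation from its mean by $t$ has probability at most $e^{-dt^2/L^2}$.

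**(G2)** If $d\to\infty$ and $d/n\to y\in[0,\infty)$, the empirical spectral distribution of $(\frac dnS_n-I)/\Gamma_n$ converges weakly in probability to a law whose support has largest point $1$. The limit is a rescaled Marchenko–Pastur law for $y>0$ [18] and a semicircle law for $y=0$ [19].

**(G3)** If $n\ge d$, then $\|\frac dnS_n-I\|\le C\sqrt{d/n}$ with probability at least $1-2e^{-d}$.

## III. Quantum-Assisted Statistical Inference

A *task* is a joint distribution $P$ of the input $X\in\mathcal X$ and an output $Z\in[m]$. As in [5], the processing channel, the measurement, and the classical post-processing may depend on the task. Together they form one POVM indexed by $[m]$. The best accuracies with access to $\rho^X$ and with access to $X$ itself are

$$
\mathrm{Acc}_{\mathcal R}(P)=\max_{\{M_z\}}\sum_{x,z}P(x,z)\operatorname{tr}(M_z\rho^x),\qquad
\mathrm{Acc}_X(P)=\sum_x\max_zP(x,z).
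$$

**Definition 1 (Guaranteed Efficiency).** The guaranteed efficiency of $\mathcal R$ and its optimal value are

$$
\eta_m(\mathcal R)=\inf_P\frac{\mathrm{Acc}_{\mathcal R}(P)}{\mathrm{Acc}_X(P)},\qquad \eta_m^*(N,d)=\sup_{\mathcal R}\eta_m(\mathcal R).
$$

Blind guessing gives $\eta_m(\mathcal R)\ge1/m$. We define $\kappa_m(\mathcal R)$ from $\eta_m(\mathcal R)$ as in Eq. (1). For a prior $p$ and a labelling $f:\mathcal X\to[m]$, let $\mathrm{Acc}_{\mathcal R}(p,f)$ be the accuracy on the task with $X\sim p$ and $Z=f(X)$.

**Lemma 1 (Deterministic Tasks Are Hardest).**

$$
\eta_m(\mathcal R)=\min_{f,p}\mathrm{Acc}_{\mathcal R}(p,f)=\min_f\max_{\{M_z\}}\min_x\operatorname{tr}(M_{f(x)}\rho^x).
$$

*Proof.* Deterministic tasks have $\mathrm{Acc}_X=1$, so $\eta_m$ is at most the middle expression. Conversely, given $P$, let $f$ be a Bayes rule and put $p_x=P(x,f(x))/\mathrm{Acc}_X(P)$. Dropping the terms with $z\ne f(x)$ gives $\mathrm{Acc}_{\mathcal R}(P)\ge\mathrm{Acc}_X(P)\,\mathrm{Acc}_{\mathcal R}(p,f)$. The second equality is the minimax theorem for a bilinear function on compact convex sets. ∎

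We first locate the result of [5] within this problem.

**Proposition 2 (Tight Frames).** Every tight frame has $\eta_m\ge d/N$. If $m\ge N$, then $\eta_m(\mathcal R)\le2^{\mathcal Q(\mathcal R)}/N\le d/N$, and $\eta_m(\mathcal R)=d/N$ if and only if $\mathcal R$ is a tight frame.

*Proof.* For a tight frame, use $M_z=(d/N)\sum_{x:f(x)=z}\rho^x$ in Lemma 1. For $m\ge N$, an injective $f$ with the uniform prior gives the upper bound by Eq. (2).

Suppose that $\eta_m(\mathcal R)=d/N$, and fix an injective $f$. Lemma 1 supplies a POVM with $\operatorname{tr}(M_{f(x)}\rho^x)\ge d/N$ for all $x$. Thus

$$
d\ge\sum_x\operatorname{tr}M_{f(x)}\ge\sum_x\operatorname{tr}(M_{f(x)}\rho^x)\ge d .
$$

Equality forces the unused POVM elements to vanish, $\operatorname{tr}M_{f(x)}=d/N$, and $\operatorname{tr}[M_{f(x)}(I-\rho^x)]=0$. Hence $\rho^x$ is pure and $M_{f(x)}=(d/N)\rho^x$. Summing over $x$ proves tightness. ∎

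**Theorem 3 (Minimax Accuracy Bound).** Every encoding, pure or mixed, satisfies

$$
\eta_m(\mathcal R)\le\Bigl(\frac1{\sqrt m}+\sqrt{\frac dN}\Bigr)^2 .
$$

*Proof.* Replacing each $\rho^x$ by $(1-t)\rho^x+tI/d$ changes $\eta_m$ by at most $t$. We may therefore assume that $\rho^x\ge\lambda I$ for all $x$ and some $\lambda>0$.

*Step 1: The prior.* We use a form of Forster's normalization [20]. For $t\in\mathbb R^{\mathcal X}$, let

$$
\Phi(t)=\ln\det\Bigl(\sum_xe^{t_x}\rho^x\Bigr)-\frac dN\sum_xt_x .
$$

This function is unchanged when a constant is added to all coordinates. On the hyperplane $\sum_xt_x=0$ it is at least $d\max_xt_x+d\ln\lambda$, so it has a global minimizer $t$. Let $p_x\propto e^{t_x}$ be the corresponding prior and put $\sigma=\sum_xp_x\rho^x$. The condition $\nabla\Phi(t)=0$ shows that the operators $A_x=p_x\sigma^{-1/2}\rho^x\sigma^{-1/2}$ satisfy

$$
\operatorname{tr}A_x=d/N,\qquad\sum_xA_x=I .
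$$

*Step 2: The labelling.* Draw the labels $f(x)$ independently and uniformly, and set $X_x=m\,|f(x)\rangle\langle f(x)|\otimes A_x$ on $\mathbb C^m\otimes\mathbb C^d$. Then $\sum_x\mathbb EX_x=I$ and $\operatorname{tr}X_x=md/N$. By (KS), some $f$ satisfies

$$
\sum_{x:f(x)=z}A_x\le\Lambda I\quad\text{for all }z,\qquad\Lambda=\frac1m\bigl(1+\sqrt{md/N}\bigr)^2 .
$$

Equivalently, $\sum_{x:f(x)=z}p_x\rho^x\le\Lambda\sigma$ for all $z$. On the task $(p,f)$, every POVM therefore has accuracy at most $\Lambda\sum_z\operatorname{tr}(M_z\sigma)=\Lambda$. ∎

**Theorem 4 (Threshold for Beating Blind Guessing).** We have $\eta_m^*(N,d)>1/m$ if and only if $N\le(m-1)d^2$. For encodings by commuting states, the corresponding condition is $N\le(m-1)d$.

*Proof.* Put $B_z=\sum_{x:f(x)=z}p_x\rho^x$. If all $B_z$ are equal, every POVM has accuracy $1/m$. If, say, $B_1\ne B_2$, let $\Delta=(B_1-B_2)/\|B_1-B_2\|$. The POVM with $M_1=(I+\Delta)/m$, $M_2=(I-\Delta)/m$, and all other elements $I/m$ has accuracy above $1/m$.

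By Lemma 1, $\eta_m(\mathcal R)=1/m$ therefore holds exactly when the states can be split into $m$ parts whose convex hulls meet. Density operators lie in an affine space of dimension $d^2-1$, and commuting ones lie in an affine space of dimension $d-1$. Necessity now follows from (Tv).

For sufficiency, take $d^2$ linearly independent pure states and assign each to at most $m-1$ inputs. If all $B_z$ were equal, one of these states would have a positive coefficient in every $B_z$. That would require $m$ inputs sharing this state. In the commuting case, apply the same argument to an orthonormal basis. ∎

## IV. Optimal Universal Encoding

We now show that Theorem 3 is sharp. Let $\{g_x\}_{x\in\mathcal X}$ be independent Gaussian vectors, and let $\mathcal R_{\rm H}$ be the Haar-random encoding $\rho^x=g_xg_x^\dagger/\|g_x\|^2$. We first construct a measurement that works in expectation for a fixed labelling. We then prove that one draw of the encoding works for all labellings and priors.

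### A. Measurements for a fixed labelling

**Lemma 5 (Leading Eigenspace).** For each $\varepsilon\in(0,1/2]$ there are $s_0>0$ and $d_0$ with the following property. For every $d\ge d_0$, there is an integer $r$ with $s_0\le s:=r/d\le\varepsilon^2$ such that, for every $n\ge\varepsilon^2d$, the projector $\Pi$ onto the $r$ leading eigenvectors of $S_n$ is Haar distributed and

$$
\mathbb E[g_ig_i^\dagger\mid\Pi]=\frac1d\Bigl(I+h_n\frac{\Pi-sI}{1-s}\Bigr)\quad(1\le i\le n),\qquad h_n\ge(1-\varepsilon)\Gamma_n . \tag{3}
$$

*Proof.* Since $r\le\min\{n,d\}$, the projector is almost surely well defined. Let $\mu$ be the mean of the $r$ largest eigenvalues of $\frac dnS_n-I$, and put $h_n=\mathbb E\mu$.

By unitary invariance, $\Pi$ is Haar distributed and independent of the eigenvalues, and $\mathbb E[S_n\mid\Pi]$ is a combination of $\Pi$ and $I-\Pi$. Its coefficient on $\Pi$ is $(n/d)(1+h_n)$, and its trace is $n$. Exchangeability of the $g_i$ gives the identity in Eq. (3).

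Suppose that the lower bound on $h_n$ fails for $s_0=1/k$, $d_0=k$, and $r=\lceil d/k\rceil$, for every $k\ge2/\varepsilon^2$. This gives a sequence of counterexamples with $d\to\infty$ and $r/d\to0$. Pass to a subsequence on which $d/n$ converges.

By (G2), with probability tending to one, a fixed positive fraction of the eigenvalues of $\frac dnS_n-I$ exceed $(1-\varepsilon/2)\Gamma_n$. On that event, $\mu\ge(1-\varepsilon/2)\Gamma_n$ for all late terms of the sequence. On every outcome,

$$
\mu\ge\tau\Bigl(\frac dnS_n-I\Bigr)=\frac1n\sum_i(\|g_i\|^2-1),
$$

and the right-hand side has second moment $1/(nd)\le\Gamma_n^2/(4d^2)$. Hence $\liminf h_n/\Gamma_n\ge1-\varepsilon/2$, a contradiction. ∎

Call a level $a$ *reachable with cap $b$* if, for every labelling $f$, there is a random POVM such that

$$
M_z\le bI\ \text{ for all }z,\qquad\mathbb E\,g_x^\dagger M_{f(x)}g_x\ge a\ \text{ for all }x .
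$$

The POVM may depend on the $g_x$ and on additional randomness. The cap will control fluctuations in Lemma 7.

**Lemma 6 (Reachable Levels).** Let $n=N/m$.

(a) There are absolute constants $c_1\in(0,1/2]$ and $d_1$ such that, if $d\ge d_1$ and $n\ge d/4$, the level $a=(1+c_1\sqrt{d/n})/m\le2/m$ is reachable with cap $2/m$.

(b) For each $\varepsilon\in(0,1/2]$ there are $\beta$, $m_0$, and $d_0$ such that, if $m\ge m_0$, $d\ge d_0$, and $n\ge\varepsilon d$, the level

$$
a=\Bigl(\frac1{\sqrt m}+(1-\varepsilon)^3\sqrt{\frac dN}\Bigr)^2\le\frac\beta m
$$

is reachable with cap $\beta/m$.

*Proof.* Fix $f$, and take $\varepsilon=1/2$ in part (a). Pad each class with auxiliary independent Gaussian vectors, so that class $z$ has $n_z=\max\{|f^{-1}(z)|,\lceil\varepsilon^2d\rceil\}$ vectors. Lemma 5 gives independent Haar projectors $\Pi_1,\dots,\Pi_m$ of common rank $sd$. If a POVM depends only on these projectors and $f(x)=z$, then

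$$
\mathbb E\,g_x^\dagger M_zg_x=\mathbb E\tau(M_z)+\frac{h_{n_z}}{1-s}\,\mathbb E\tau\bigl(M_z(\Pi_z-sI)\bigr). \tag{4}
$$

*Part (a).* Take $M_z=(I+\Pi_z-\frac1m\sum_{z'}\Pi_{z'})/m$, which is a POVM with cap $2/m$. Equation (4) evaluates to $[1+s(1-1/m)h_{n_z}]/m$.

At least half of the labels have $n_z\le2n$, and for these labels $h_{n_z}\ge\sqrt{d/(2n)}$. Put $\gamma_z=(s_0/2)\sqrt{d/(2n)}\le1$ on these labels and $\gamma_z=0$ on the others. The value for label $z$ is then at least $(1+\gamma_z)/m$.

Let $\bar\gamma$ be the average of the $\gamma_z$. Mix the POVM equally with the POVM $\{(1+\bar\gamma-\gamma_z)I/m\}_z$. The cap remains $2/m$, and every label now has value at least $(1+\bar\gamma/2)/m$. Since $\bar\gamma\ge(s_0/4)\sqrt{d/(2n)}$, we may take $c_1=s_0/12$.

*Part (b), Step 1: A subset of the labels.* We have $1/m\le a\le4/(\varepsilon m)$. Put $k=\lfloor1/a\rfloor\le m$. For $m\ge m_0:=128/(\varepsilon^3s_0)$, we have $k\ge\varepsilon m/8$ and $ks\ge16/\varepsilon^2$.

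For a set $\mathcal T$ of $k$ labels, let $W=\sum_{z\in\mathcal T}\Pi_z$ and $V=\max\{W,ks\}^{-1/2}$, defined by functional calculus. We use a truncated version of the pretty good measurement [21]:

$$
M_z=V\Pi_zV+\frac{I-VWV}{k}\quad(z\in\mathcal T),\qquad M_z=0\quad(z\notin\mathcal T).
$$

This is a POVM with cap $2/(ks)\le\beta/m$, where $\beta=16/(\varepsilon s_0)$. By symmetry, $\mathbb E\tau(M_z)=1/k$ for $z\in\mathcal T$. Two applications of the Cauchy–Schwarz inequality give

$$
\sum_{z\in\mathcal T}\tau(M_z\Pi_z)\ge\sum_{z\in\mathcal T}\tau\bigl((\Pi_zV\Pi_z)^2\bigr)\ge\sum_{z\in\mathcal T}\frac{\tau(V\Pi_z)^2}{s}\ge\frac{\tau(VW)^2}{ks}.
$$

For $w\ge0$, we have $w/\sqrt{\max\{w,ks\}}\ge\sqrt{ks}\,(1-|w/(ks)-1|)$. Independence gives $\mathbb E\tau((W-ksI)^2)=ks(1-s)$. Hence $\mathbb E\tau(VW)\ge\sqrt{ks}-1$. Jensen's inequality and symmetry yield

$$
\mathbb E\tau(M_z\Pi_z)\ge\frac1k\Bigl(1-\frac2{\sqrt{ks}}\Bigr).
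$$

Put $\theta=(1-\varepsilon)^2$. Since $s\le1/4$ and $4/\sqrt{ks}\le\varepsilon$, Eq. (4) gives, for $f(x)=z\in\mathcal T$,

$$
\mathbb E\,g_x^\dagger M_zg_x\ge\frac{1+\theta\Gamma_{n_z}}{k}\ge\frac1{kw_z},\qquad w_z:=\bigl(1+\theta\sqrt{d/n_z}\bigr)^{-2}. \tag{5}
$$

*Step 2: Equalizing the classes.* The function $t\mapsto(1+\theta\sqrt{d/t})^{-2}$ is increasing and concave, because its derivative is $\theta\sqrt d/(\sqrt t+\theta\sqrt d)^3$. The average of the $n_z$ is at most $n+2\varepsilon^2d\le(1+2\varepsilon)n$, and $\theta/\sqrt{1+2\varepsilon}\ge(1-\varepsilon)^3$. Jensen's inequality therefore gives $\sum_zw_z\le1/a$.

The numbers $kaw_z$ thus lie in $[0,1]$ and sum to at most $k\le m$. Increase them to numbers $\pi_z\in[0,1]$ with sum $k$. Such a vector is a convex combination of indicator vectors of $k$-element sets. Average the POVMs of Step 1 over this distribution of $\mathcal T$. The cap is preserved, and by Eq. (5), every input with label $z$ has value at least $\pi_z/(kw_z)\ge a$. ∎

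### B. One encoding for all tasks

A direct union bound over tasks does not suffice, because concentration is weak for priors with large entries. We instead expose the inputs in dyadic blocks of decreasing probability, as in chaining arguments.

**Lemma 7 (Uniform Guarantee).** Let $m\le N$ and $\beta\ge1$. Suppose that a level $a\le\beta/m$ is reachable with cap $b=\beta/m$. The event $\mathcal E=\{\max_x\|g_x\|\le1+\sqrt{2\ln N/d}\}$ has probability at least $1-1/N$. On $\mathcal E$, outside an event of probability at most $N^{-3}$,

$$
\sqrt{\eta_m(\mathcal R_{\rm H})}\ge\sqrt a-\frac{C\beta\log N}{\sqrt{md}} .
$$

*Proof.* The probability of $\mathcal E$ follows from (G1). For non-negative weights $p$, define

$$
F(p,f;g)=\max_{\text{POVM},\ M_z\le bI}\Bigl(\sum_xp_x\,g_x^\dagger M_{f(x)}g_x\Bigr)^{1/2}.
$$

The function $F^2$ is convex and non-decreasing in $p$. Reachability gives $\mathbb EF^2\ge a\sum_xp_x$, and Minkowski's inequality gives

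$$
|F(p,f;g)-F(p,f;g')|\le\Bigl(b\sum_xp_x\|g_x-g_x'\|^2\Bigr)^{1/2}. \tag{6}
$$

If a prior has an entry above $\beta/m$, a constant guess already has accuracy above $a$. Round every other prior down to multiples of $N^{-2}$. It then suffices to treat weights $p$ on this grid with $\max_xp_x\le\beta/m$ and $1-1/N\le\sum_xp_x\le1$.

*Step 1: Interpolation.* Fix $(p,f)$ and order the inputs by decreasing weight, breaking ties by a fixed rule. Put $k_0=0$ and $k_j=\min\{2^{j-1}m,N\}$ for $j\ge1$. Let $J\le\lceil\log N\rceil$ be the first index with $k_J=N$, and let $U_j$ consist of the first $k_j$ inputs.

Define $p^{(j)}$ to equal $p$ on $U_j$. Outside $U_j$, replace each weight by the average weight of the inputs outside $U_j$ that have the same label. Set

$$
H_j=\Bigl(\mathbb E\bigl[F(p^{(j)},f;g)^2\bigm|g_x,\ x\in U_j\bigr]\Bigr)^{1/2}.
$$

Then $H_0^2\ge a(1-1/N)$ and $H_J=F(p,f;g)$.

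The vector $p^{(j-1)}$ is the average of $p^{(j)}$ over all label-preserving permutations of the inputs outside $U_{j-1}$. Convexity of $F^2$ and exchangeability of the Gaussian vectors give

$$
\mathbb E[H_j^2\mid g_x,\ x\in U_{j-1}]\ge H_{j-1}^2. \tag{7}
$$

*Step 2: Concentration.* Let $q_j$ be the largest weight in the block $U_j\setminus U_{j-1}$. By Eq. (6) and Minkowski's inequality, $H_j$ is $\sqrt{bq_j}$-Lipschitz in the vectors of this block. Condition on the earlier blocks. Equation (7) and the variance bound in (G1) show that the conditional mean of $H_j$ is at least $H_{j-1}-\sqrt{bq_j/d}$. Hence

$$
\mathbb P\bigl\{H_j<H_{j-1}-(1+u)\sqrt{bq_j/d}\bigr\}\le e^{-u^2}. \tag{8}
$$

*Step 3: Counting.* The vectors outside $U_j$ are identically distributed and have been integrated out. The event in Eq. (8) therefore depends on $(p,f)$ only through the following data:

- the ordered list of inputs in $U_j$, with their labels and weights;
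- for each label, the number and total weight of its inputs outside $U_j$.

Since $m\le k_j$ and $m\le N$, the number of possible data is at most

$$
[Nm(N^2+1)]^{k_j}\,[(N+1)(N^2+1)]^m\le N^{10k_j}.
$$

Take $u^2=12k_j\ln N$ at stage $j$. The union of all these events, over all stages and all $(p,f)$, has probability at most $\sum_jN^{-2k_j}\le N^{-3}$.

*Step 4: Summation.* We have $q_1k_1\le\beta$. For $j\ge2$, the preceding block contains at least $k_j/4$ inputs, each of weight at least $q_j$. Consequently $\sum_jq_jk_j\le\beta+4$. Outside the exceptional event, simultaneously for all $(p,f)$,

$$
H_0-H_J\le C\sqrt{\frac{b\ln N}{d}}\sum_{j=1}^J\sqrt{q_jk_j}\le C\sqrt{\frac{b\,J(\beta+4)\ln N}{d}}\le\frac{C\beta\log N}{\sqrt{md}} .
$$

Finally, $\sqrt{\mathrm{Acc}_{\mathcal R_{\rm H}}}\ge F/\max_x\|g_x\|$. On $\mathcal E$, rounding and normalization together cost at most $\sqrt a\,(1/N+\sqrt{2\ln N/d})$. This is absorbed in the error term because $a\le\beta/m$ and $d\le N$. Lemma 1 completes the proof. ∎

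**Theorem 8 (Minimax Optimal Encoding).** Let $m\le N$.

(a) There is an absolute constant $c>0$ such that $\kappa_m^*\ge c$ whenever $N\log^2N\le c\,md^2$.

(b) Along any sequence with $m\to\infty$ and $N\log^2N=o(md^2)$,

$$
\eta_m^*(N,d)=\Bigl(\frac1{\sqrt m}+(1-o(1))\sqrt{\frac dN}\Bigr)^2 .
$$

This asymptotic value is attained by pure-state encodings whose leakage is exactly $\log d$.

*Proof.* Put $n=N/m$. By Proposition 2, every tight frame has

$$
\kappa_m\ge1-\sqrt{n/d}. \tag{9}
$$

The error term of Lemma 7, divided by $\sqrt{d/N}$, is $C\beta\sqrt{N\log^2N/(md^2)}$.

*Part (a).* If $n<d/4$, use Eq. (9). Otherwise, the hypothesis and $m\le N$ imply $d^2\ge1/c$, so $d\ge d_1$ for small $c$. The level in Lemma 6(a) satisfies $\sqrt a\ge1/\sqrt m+(c_1/3)\sqrt{d/N}$, since $\sqrt{1+t}\ge1+t/3$ on $[0,3]$. Lemma 7 shows that, with positive probability, $\kappa_m(\mathcal R_{\rm H})\ge c_1/3-C\sqrt c$. This is at least $c$ when $c$ is small enough.

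*Part (b).* The upper bound is Theorem 3. The hypotheses imply $d\to\infty$. Fix $\varepsilon\in(0,1/2]$. When $n<\varepsilon d$, a tight frame has $\kappa_m\ge1-\sqrt\varepsilon$ and $\mathcal Q=\log d$. When $n\ge\varepsilon d$, Lemmas 6(b) and 7 give $\kappa_m(\mathcal R_{\rm H})\ge(1-\varepsilon)^3-o(1)$ with probability tending to one.

It remains to make the leakage maximal in the second case. Let $S=\sum_xg_xg_x^\dagger$, and define the *whitened encoding* $\mathcal R_{\rm W}$ by the unit vectors

$$
\phi_x=\frac{S^{-1/2}g_x}{\|S^{-1/2}g_x\|}.
$$

The POVM $\{S^{-1/2}g_xg_x^\dagger S^{-1/2}\}_x$ attains $d$ in Eq. (2), so $\mathcal Q(\mathcal R_{\rm W})=\log d$.

Given any POVM $\{M_z\}$, the operators $M_z'=S^{1/2}M_zS^{1/2}/\lambda_{\max}(S)$ sum to at most $I$ and can be completed to a POVM. They satisfy

$$
\phi_x^\dagger M_z'\phi_x\ge\frac{\lambda_{\min}(S)}{\lambda_{\max}(S)}\,\frac{g_x^\dagger M_zg_x}{\|g_x\|^2}.
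$$

By (G3), $\eta_m(\mathcal R_{\rm W})\ge(1-C\sqrt{d/N})\,\eta_m(\mathcal R_{\rm H})$ with probability tending to one. Whitening therefore lowers $\kappa_m$ by at most $C\sqrt{\eta_m(\mathcal R_{\rm H})}$. By Theorem 3, this is at most $C/\sqrt{\varepsilon m}=o(1)$. Letting $\varepsilon\to0$ finishes the proof. ∎

The encoder does not need to know the number of labels.

**Corollary 9 (Simultaneous Optimality).** Let $N/d\to\infty$ and $N\log^2N=o(d^2)$. For every $\delta>0$ there is an $m_1$ such that, with probability tending to one, $\kappa_m(\mathcal R_{\rm H})\ge c$ for all $2\le m\le N$ and $\kappa_m(\mathcal R_{\rm H})\ge1-\delta$ for all $m_1\le m\le N$.

*Proof.* The event $\mathcal E$ does not depend on $m$, and the other exceptional events of Lemma 7 have total probability $O(N^{-2})$ over all $m$. For the values of $m$ that were handled by tight frames, use the sub-normalized measurement $M_z=\sum_{x:f(x)=z}\rho^x/\|\sum_x\rho^x\|$. By (G1) and (G3), it gives

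$$
\eta_m(\mathcal R_{\rm H})\ge\frac{\min_x\|g_x\|^2}{\|S\|}\ge(1-o(1))\frac dN
$$

with probability tending to one. Thus Eq. (9) holds for $\mathcal R_{\rm H}$ up to $o(1)$, uniformly in $m$, and the proof of Theorem 8 applies. ∎

## V. Equiangular Tight Frames

Leakage does not distinguish ETFs from other tight frames. Their equal overlaps are known to be useful for pairwise discrimination [22]. We show that they are exactly the solutions of a minimax problem for least-squares inference.

Let $X$ be uniform, and let $Z$ be real valued with finite variance and non-constant $\mathbb E[Z\mid X]$. Define

$$
\nu(\mathcal R)=\inf_Z\frac{\operatorname{Var}Z-\min_{\widehat Z}\mathbb E(Z-\widehat Z)^2}{\operatorname{Var}\mathbb E[Z\mid X]},
$$

where $\widehat Z$ ranges over estimates obtained by measuring $\rho^X$. This is the fraction of the explainable variance that the encoding retains on its worst regression task.

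**Theorem 10 (Minimax Characterization of ETFs).** Let $N>d$. Every encoding satisfies $\nu(\mathcal R)\le(d-1)/(N-1)$, with equality if and only if $\mathcal R$ is an ETF.

*Proof.* Assume $\mathbb EZ=0$. Put $\xi(x)=\mathbb E[Z\mid X=x]$, $B_\xi=\frac1N\sum_x\xi(x)\rho^x$, and $\sigma=\frac1N\sum_x\rho^x$. We work on the support of $\sigma$, in an eigenbasis with eigenvalues $\lambda_i>0$.

*Step 1: The best estimator.* We recall Personick's solution [23]. A POVM $\{F_y\}$ with estimates $t_y$ defines $O=\sum_yt_yF_y$. We have $\sum_yt_y^2F_y\ge O^2$, with equality for the spectral measurement of $O$. The numerator in the definition of $\nu$ is therefore

$$
K(\xi)=\max_{O=O^\dagger}\bigl[2\operatorname{tr}(OB_\xi)-\operatorname{tr}(\sigma O^2)\bigr]=\sum_{i,j}\frac{2|(B_\xi)_{ij}|^2}{\lambda_i+\lambda_j}.
$$

View $K$ as a quadratic form on real functions with the inner product $\mathbb E[\xi(X)\xi'(X)]$. Its bilinear form satisfies $K(1,\xi)=\operatorname{tr}B_\xi=\mathbb E\xi(X)$. The constant function is thus an eigenvector with eigenvalue $1$, and $\nu$ is the smallest of the other $N-1$ eigenvalues.

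*Step 2: The trace.* Evaluate the trace of $K$ in the orthonormal basis $\{\sqrt N\,\mathbf 1_x\}_x$. The inequality $2/(\lambda_i+\lambda_j)\le(\lambda_i^{-1}+\lambda_j^{-1})/2$ gives

$$
\operatorname{tr}K=\frac1N\sum_{x,i,j}\frac{2|\rho^x_{ij}|^2}{\lambda_i+\lambda_j}\le\frac1N\sum_x\operatorname{tr}\bigl[\sigma^{-1}(\rho^x)^2\bigr]\le\operatorname{rank}\sigma\le d .
$$

This proves the bound.

*Step 3: Equality.* If equality holds, all $N-1$ eigenvalues equal $\nu<1$. Moreover, $\sigma$ has full rank, every $\rho^x$ is pure, and $\rho^x_{ij}=0$ whenever $\lambda_i\ne\lambda_j$. Each state therefore lies in one eigenspace of $\sigma$.

If $\sigma$ had more than one eigenspace, measuring the eigenspace would reveal a non-constant function of $X$ without error. This would give a centered $\xi\neq0$ with $K(\xi)=\mathbb E\xi(X)^2$, contradicting $\nu<1$. Hence $\sigma=I/d$, and $\mathcal R$ is a tight frame.

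For any tight frame, the matrix of $K$ has entries $(d/N)\operatorname{tr}(\rho^x\rho^{x'})$. Its other $N-1$ eigenvalues all equal $\nu=(d-1)/(N-1)$ exactly when these entries are $\nu\delta_{xx'}+(1-\nu)/N$. This is the ETF condition, which proves both directions. ∎

## VI. Comparison of Popular Encoding Policies

*Basis encoding.* Cycling through an orthonormal basis gives $\mathcal Q=\log d$. By Theorem 4, it has $\eta_m=1/m$ as soon as $N>(m-1)d$.

*Phase encoding.* The states $|\psi_x\rangle=d^{-1/2}\sum_{j=0}^{d-1}e^{2\pi ixj/N}|j\rangle$, $x=0,\dots,N-1$, form a tight frame and are optimal for leakage [5]. Let $N=mn$ with an integer $n\ge d$, and consider the task $Z=X\bmod m$ with the uniform prior. Since $\sum_{\ell=0}^{n-1}e^{2\pi i\ell(j-k)/n}=0$ for $0<|j-k|<d$, every class has average state $I/d$. The encoded state is then independent of $Z$, so $\eta_m=1/m$.

Table I specializes these results to an input of $2\log d$ bits and an output of $\log d$ bits.

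**Table I.** Leakage and guaranteed efficiency for $N=d^2$, $m=d$, and $d\to\infty$.

| Encoding | $\mathcal Q$ | $\eta_m$ |
|---|---|---|
| Cyclic basis | $\log d$ | $1/d$ |
| Phase | $\log d$ | $1/d$ |
| Whitened random (Theorem 8) | $\log d$ | $(4-o(1))/d$ |
| Any encoding (Theorem 3) | $\le\log d$ | $\le4/d$ |

**Remark 1 (The Factor Four).** Proposition 2 and Theorem 3 show that every tight frame satisfies $\eta_m\ge\max\{1/m,d/N\}\ge\eta_m^*/4$. Table I shows that the constant $4$ cannot be lowered. It is therefore the exact worst-case price of choosing an arbitrary tight frame.

## VII. Conclusions

We have determined the best accuracy that one quantum encoding can guarantee across all inference tasks with many labels. The optimal fraction of the Bayes accuracy is asymptotically $(1/\sqrt m+\sqrt{d/N})^2$, for alphabets up to logarithmic factors below the exact threshold $N=(m-1)d^2$. It can be attained without giving up any leakage. Classical encodings stop beating blind guessing beyond $N=(m-1)d$, so the guarantee reveals a quantum advantage that leakage does not detect. Tight frames and ETFs are exactly the minimax solutions for identification and for least-squares inference, respectively, the latter whenever an ETF exists.

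Three questions remain open. First, for fixed $m$ we determine $\kappa_m^*$ only up to an absolute constant. Second, its behavior in the logarithmic window below the threshold is not determined. Third, the optimal encodings are random, and explicit constructions with efficient preparation circuits would be needed for implementation.

## References

[1] A. Ambainis, A. Nayak, A. Ta-Shma, and U. Vazirani, Dense quantum coding and quantum finite automata, J. ACM **49**, 496 (2002).

[2] A. Nayak, Optimal lower bounds for quantum automata and random access codes, in *Proc. FOCS* (1999).

[3] N. Elron and Y. C. Eldar, Optimal encoding of classical information in a quantum medium, IEEE Trans. Inf. Theory **53**, 1900 (2007).

[4] P. E. Frenkel and M. Weiner, Classical information storage in an $n$-level quantum system, Commun. Math. Phys. **340**, 563 (2015).

[5] F. Farokhi and S. Xiao, An information-theoretic principle for optimal quantum encoding: Tight frames and equiangular ensembles, arXiv:2607.01564.

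[6] F. Farokhi, Maximal information leakage from quantum encoding of classical data, Phys. Rev. A **109**, 022608 (2024).

[7] S. Xiao, Z. Zhao, J. Zhu, and F. Farokhi, Maximal quantum leakage: Operational interpretation and quantum channel analysis, arXiv:2607.15853.

[8] Z. Zhao, S. Xiao, and F. Farokhi, Perturbation analysis of maximal quantum leakage, arXiv:2607.14469.

[9] K. Iwama, H. Nishimura, R. Raymond, and S. Yamashita, Unbounded-error one-way classical and quantum communication complexity, in *Proc. ICALP* (2007).

[10] J. A. De Loera and T. A. Hogan, Stochastic Tverberg theorems and their applications in multi-class logistic regression, data separability, and centerpoints of data, arXiv:1907.09698.

[11] A. Montanaro, On the distinguishability of random quantum states, Commun. Math. Phys. **273**, 619 (2007).

[12] A. W. Marcus, D. A. Spielman, and N. Srivastava, Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem, Ann. Math. **182**, 327 (2015).

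[13] P. Brändén, Hyperbolic polynomials and the Kadison–Singer problem, arXiv:1809.03255.

[14] M. Bownik, Selector form of Weaver's conjecture and frame sparsification, arXiv:2405.18235.

[15] H. Tverberg, A generalization of Radon's theorem, J. London Math. Soc. **41**, 123 (1966).

[16] G. Aubrun and S. J. Szarek, *Alice and Bob Meet Banach* (American Mathematical Society, 2017).

[17] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[18] V. A. Marchenko and L. A. Pastur, Distribution of eigenvalues for some sets of random matrices, Math. USSR-Sb. **1**, 457 (1967).

[19] Z. D. Bai and Y. Q. Yin, Convergence to the semicircle law, Ann. Probab. **16**, 863 (1988).

[20] J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, J. Comput. Syst. Sci. **65**, 612 (2002).

[21] P. Hausladen and W. K. Wootters, A "pretty good" measurement for distinguishing quantum states, J. Mod. Opt. **41**, 2385 (1994).

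[22] N. Brunner, M. Navascués, and T. Vértesi, Dimension witnesses and quantum state discrimination, Phys. Rev. Lett. **110**, 150501 (2013).

[23] S. D. Personick, Application of quantum estimation theory to analog communication over quantum channels, IEEE Trans. Inf. Theory **17**, 240 (1971).
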